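# Prime and semiprime groupoid algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the ample groupoids whose Steinberg algebra is prime, and those whose Steinberg algebra is semiprime. This answers a question of Steinberg, including its special case for inverse semigroup algebras. For Hausdorff groupoids the answer is an exact analogue of the theorems of Connell and Passman on group rings. We also characterize the Hausdorff étale groupoids whose reduced C\*-algebra is prime.

## 1. Introduction

Let $K$ be a field, and let $G$ be an ample groupoid with nonempty, locally compact Hausdorff unit space $X$. We do not assume that $G$ is Hausdorff or second countable. The Steinberg algebra $KG$ is spanned by the indicator functions $1_B$ of compact open bisections, with $1_A1_B=1_{AB}$ [11]. Group algebras, inverse semigroup algebras and Leavitt path algebras are all of this form.

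Write $\Gamma_x$ for the isotropy group at $x$, put $\operatorname{Iso}(G)=\bigcup_x\Gamma_x$, and put $G|_U=r^{-1}(U)\cap s^{-1}(U)$. The support of a function is the set where it is nonzero. The groupoid is *topologically transitive* if any two nonempty open subsets of $X$ are joined by an arrow. A set $Y\subseteq X$ is *$K$-dense* if no nonzero element of $KG$ vanishes on $s^{-1}(Y)$.

### Previous results

A group algebra is prime exactly when the group has no nontrivial finite normal subgroup (Connell [3]). It is semiprime exactly when every finite normal subgroup has order nonzero in $K$ (Passman, see [10]).

For general ample groupoids, the best results I know are those of Steinberg [13], which contain Munn's results on inverse semigroups:

* If $KG$ is prime, then $G$ is topologically transitive. If $KG$ is (semi)prime, then so is $K\Gamma_x$ for every isolated point $x$.
* If $G$ is Hausdorff and effective, then $KG$ is semiprime, and it is prime exactly when $G$ is topologically transitive.
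* $KG$ is prime if $K\Gamma_x$ is prime along a $K$-dense orbit. It is semiprime if $K\Gamma_x$ is semiprime on a $K$-dense set.

Steinberg writes there: "It is an open question to characterize completely (semi)prime étale groupoid algebras (or even inverse semigroups algebras)." Later primeness criteria apply in the presence of a suitable grading. They cover partial skew group rings [6] and algebras of discrete groupoids [7].

### New results

For $C\subseteq\operatorname{Iso}(G)$ put $C_x=C\cap\Gamma_x$. Call $C$ *invariant* if $\gamma C_{s(\gamma)}\gamma^{-1}=C_{r(\gamma)}$ for all $\gamma\in G$, and *bounded* if $\sup_x|C_x|<\infty$. The interior of an invariant set is invariant, because conjugation by an open bisection takes open sets to open sets.

**Definition.** A *local normal subgroup* of $G$ is a finite set $F$ of pairwise disjoint compact open bisections contained in $\operatorname{Iso}(G)$ such that:

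* $F$ is a group under multiplication of bisections, whose identity is a nonempty set $U\subseteq X$;
* $\bigcup F$ is invariant in $G|_U$.

Call $G$ *nonsingular over $K$* if the support of every nonzero element of $KG$ has nonempty interior. This says that the singular ideal is zero (see [14]), and it holds for every Hausdorff groupoid.

**Theorem A.** *Let $G$ be nonsingular over $K$. The following are equivalent:*

1. *$KG$ is prime.*
2. *The centre of $K(G|_U)$ is a domain for every nonempty compact open $U\subseteq X$.*
3. *$G$ is topologically transitive and every local normal subgroup has order one.*

*The following are also equivalent:*

4. *$KG$ is semiprime.*
5. *The centre of $K(G|_U)$ is reduced for every nonempty compact open $U\subseteq X$.*
6. *The order of every local normal subgroup is nonzero in $K$.*

Without nonsingularity, Theorem A fails (Example 6.4). To state the general answer, fix a $K$-dense invariant set $Y\subseteq X$, for instance $Y=X$. A *bounded normal bundle* is a family $N=(N_x)_{x\in Y}$ of subgroups $N_x\le\Gamma_x$ whose union is bounded and invariant. No continuity is required.

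Let $\widehat N$ be the set of pairs $(x,\rho)$, where $x\in Y$ and $\rho$ is an irreducible $K$-representation of $N_x$, taken up to equivalence. The groupoid acts on $\widehat N$ by conjugation. For an invariant set $\Omega\subseteq\widehat N$, let $\ker\Omega$ consist of those $f\in KG$ with
$$\sum_{\nu\in N_x}f(\gamma\nu)\rho(\nu)=0\qquad\text{for all }(x,\rho)\in\Omega\text{ and }\gamma\in s^{-1}(x).\tag{1}$$
Call $\Omega$ *faithful* if $\ker\Omega=0$. When $N$ is trivial, faithfulness is just $K$-density.

**Theorem B.** *Let $G$ be any ample groupoid.*

1. *$KG$ is semiprime if and only if $\widehat N$ is faithful for every bounded normal bundle $N$.*
2. *$KG$ is prime if and only if, for every bounded normal bundle $N$ and every invariant $\Omega\subseteq\widehat N$, at least one of $\Omega$ and $\widehat N\setminus\Omega$ is faithful.*

Faithfulness is a linear condition rather than a topological one. Example 6.4 shows that a condition of this kind is unavoidable. Section 6 also treats arbitrary commutative coefficient rings and inverse semigroups.

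The last theorem does not require ampleness.

**Theorem C.** *Let $G$ be a nonempty locally compact Hausdorff étale groupoid. Then $C_r^*(G)$ is prime if and only if $G$ is topologically transitive and every bounded open invariant subset of $\operatorname{Iso}(G)$ is contained in $X$.*

For groups this is due to Murphy [8]. Kennedy, Kroell and Sehnem [5] characterized prime reduced crossed products by discrete groups, which covers transformation groupoids. The measurable analogue is the factoriality theorem of [1].

### Method

Clark, Martín Barquero, Martín González and Siles Molina [2] compute the centre of a Leavitt path algebra by viewing central elements as class functions on a groupoid [11, Proposition 4.13] and finding the compact open invariant sets that support them. We use the same objects in the restrictions $G|_U$.

The main task is to produce such a set from a relation $IJ=0$ between ideals. The classical $\Delta$-method [10] controls conjugation inside one group, whereas we need a bound that is uniform over all arrows of $G$. Lemma 3.1 supplies that bound.

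## 2. Fibres of ideals

An element of $KG$ has *length at most $n$* if it is a linear combination of at most $n$ functions $1_B$, with $B$ a compact open bisection. For $f\in KG$ and $x,y\in X$, define the finite formal sums
$$f_{yx}=\sum_{\gamma:x\to y}f(\gamma)\gamma,\qquad f_x=f_{xx}\in K\Gamma_x.$$
For compact open bisections $A\ni\alpha$ and $B\ni\beta$, the definition of convolution gives
$$(fg)_{zx}=\sum_yf_{zy}g_{yx},\qquad (1_Af1_B)_{r(\alpha)s(\beta)}=\alpha f_{s(\alpha)r(\beta)}\beta.\tag{2}$$
For an ideal $I$ of $KG$, put $I_x=\{f_x:f\in I\}$.

**Lemma 2.1.** *Let $I,J$ be ideals of $KG$.*

(a) *$I_x$ is an ideal of $K\Gamma_x$, and $\gamma I_{s(\gamma)}\gamma^{-1}=I_{r(\gamma)}$.*

(b) *If $I$ is generated by elements of length at most $n$, then $I_x$ is spanned by elements with at most $n$ terms.*

(c) *$(IJ)_x=I_xJ_x$.*

(d) *If $I_x=0$ for all $x$ in a $K$-dense set, then $I=0$.*

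*Proof.* Parts (a) and (b) follow from (2), since the ideal generated by $f$ is spanned by the elements $1_Af1_B$.

For (c), let $f\in I$ and $g\in J$. Choose arrows $\gamma_y:x\to y$ for $y$ in the orbit of $x$. Then
$$(fg)_x=\sum_y(f_{xy}\gamma_y)(\gamma_y^{-1}g_{yx})\in I_xJ_x.$$
Conversely, choose a compact open neighbourhood $U$ of $x$ that omits the finitely many $y\ne x$ with $g_{yx}\neq0$. Then $f_xg_x=(f1_Ug)_x$.

For (d), if $f\in I$ and $f(\gamma)\ne0$ for some $\gamma:x\to y$, then $0\ne\gamma^{-1}f_{yx}\in I_x$. ∎

On a group algebra $K\Gamma$, let $\tau(a)$ be the coefficient of $1$ in $a$. The form $\tau(ab)$ is symmetric and nondegenerate. So the left and right annihilators of an ideal $\mathfrak b$ both equal
$$\operatorname{Ann}\mathfrak b=\{a:\tau(ab)=0\text{ for all }b\in\mathfrak b\}.$$
By Lemma 2.1, $IJ=0$ is therefore equivalent to $JI=0$ for ideals of $KG$. We write $\operatorname{Ann}J$ for the common left and right annihilator of $J$.

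## 3. Uniform bounds in group algebras

Let $\mathfrak b$ be an ideal of $K\Gamma$. A nonzero $a\in\operatorname{Ann}\mathfrak b$ is *indecomposable* if its restriction $a|_C$ lies outside $\operatorname{Ann}\mathfrak b$ whenever $\emptyset\ne C\subsetneq\operatorname{supp}a$.

Let $\mathcal A_n(\mathfrak b)$ be the set of indecomposable elements that have at most $n$ terms and contain $1$ in their support. Let $D_n(\mathfrak b)$ be the union of their supports. These constructions commute with group isomorphisms. In particular, both sets are invariant under conjugation.

**Lemma 3.1.** *Suppose that $\mathfrak b$ is spanned by elements with at most $n$ terms.*

(a) *$|D_n(\mathfrak b)|\le n^{2n}$.*

(b) *Every element of $\operatorname{Ann}\mathfrak b$ with at most $n$ terms is a sum of elements $\gamma a$, with $\gamma\in\Gamma$ and $a\in\mathcal A_n(\mathfrak b)$.*

The proof of (a) is a linear version of the branching argument used to count transversals of hypergraphs (compare [4]).

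*Proof.* (a) The space $\operatorname{Ann}\mathfrak b$ is the common kernel of the functionals $a\mapsto\tau(ab)$, where $b\in\mathfrak b$ has at most $n$ terms. Each such functional involves at most $n$ coordinates.

For every finite $C\subseteq\Gamma$, choose at most $|C|$ of these functionals whose restrictions to $\operatorname{span}C$ span the restrictions of all of them. Let $\Theta(C)$ be the set of coordinates that the chosen functionals involve. Then $|\Theta(C)|\le n|C|$.

Let $a$ be indecomposable and $\emptyset\neq C\subsetneq\operatorname{supp}a$. One of the chosen functionals is nonzero on $a|_C$. It vanishes on $a$, so $\operatorname{supp}a\setminus C$ meets $\Theta(C)$.

Thus the support of any member of $\mathcal A_n(\mathfrak b)$ is obtained from $\{1\}$ by repeatedly adjoining an element of $\Theta(C)$ to the current set $C$. There are at most $(k-1)!\,n^{k-1}$ such supports of size $k$. Hence
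$$|D_n(\mathfrak b)|\le\sum_{k=1}^nk!\,n^{k-1}\le n^{2n}.$$

(b) If $a$ and $a|_C$ lie in $\operatorname{Ann}\mathfrak b$, then so does $a-a|_C$. Split repeatedly until all pieces are indecomposable, then translate each piece so that its support contains $1$. ∎

The next lemma is standard in the theory of group rings [10]. We include its proof.

**Lemma 3.2.** *Let $\Lambda$ be a group generated by a finite set $D$ with $uDu^{-1}\subseteq D$ for all $u\in D$.*

(a) *Every subgroup of $\Lambda$ is finitely generated. The torsion elements form a finite normal subgroup $T$, and $\Lambda/T$ is free abelian.*

(b) *For an ideal $\mathfrak a$ of $K\Lambda$, the set $\pi(\mathfrak a)=\{a|_T:a\in\mathfrak a\}$ is an ideal of $KT$, and $\mathfrak a\subseteq K\Lambda\,\pi(\mathfrak a)$. If $\mathfrak a\mathfrak b=0$, then every simple $KT$-module is annihilated by $\pi(\mathfrak a)$ or by $\pi(\mathfrak b)$.*

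(c) *$K\Lambda$ is a domain if $T=1$, and it is semiprime if $|T|\neq0$ in $K$.*

*Proof.* (a) Conjugation permutes $D$, and the kernel of this action is the centre. So the centre has finite index and is finitely generated, which implies that every subgroup is finitely generated. By Schur's theorem, the commutator subgroup $\Lambda'$ is finite. Then $T$ is the preimage of the torsion subgroup of $\Lambda/\Lambda'$.

(b) The first assertion follows by splitting an element along the cosets of $T$ and translating.

Let $M$ be the annihilator of a simple $KT$-module, and let $M_0$ be the intersection of its $\Lambda$-conjugates. The algebra $B=KT/M_0$ is a product of simple algebras that $\Lambda$ permutes transitively. So it has no nonzero proper $\Lambda$-invariant ideal.

The ring $K\Lambda/K\Lambda M_0$ is graded by $\Lambda/T$, with homogeneous components $\lambda B$. Choose a group order on $\Lambda/T$. Given a nonzero ideal of this ring, consider its elements with no component of positive degree. Their degree-zero components form a nonzero $\Lambda$-invariant ideal of $B$, which must contain $1$. Thus every nonzero ideal contains an element of the form $1+(\text{lower terms})$, and the ring is prime.

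It follows that $\mathfrak a$ or $\mathfrak b$ lies in $K\Lambda M_0$. Hence $\pi(\mathfrak a)$ or $\pi(\mathfrak b)$ lies in $M$.

(c) If $T=1$, then $K\Lambda$ is a Laurent polynomial ring. If $\mathfrak a^2=0$, then $\pi(\mathfrak a)\subseteq\operatorname{rad}KT$ by (b), and Maschke's theorem gives the second assertion. ∎

For a set $\Omega$ of irreducible representations of a finite group $N$, let $P(\Omega)\subseteq KN$ be their common kernel, with $P(\emptyset)=KN$. Write $\Omega^c$ for the set of remaining irreducible representations.

**Proposition 3.3.** *For each $n$ there is a number $d(n)$ with the following property. Let $\mathfrak a,\mathfrak b$ be ideals of a group algebra $K\Gamma$, each spanned by elements with at most $n$ terms, and suppose that $\mathfrak a\mathfrak b=0$. Then there are a normal subgroup $N$ of order at most $d(n)$ and a set $\Omega$ of irreducible representations of $N$ such that*
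$$\mathfrak a\subseteq K\Gamma\,P(\Omega),\qquad\mathfrak b\subseteq K\Gamma\,P(\Omega^c).$$
*The pair $(N,\Omega)$ can be assigned compatibly with all group isomorphisms between triples $(\Gamma,\mathfrak a,\mathfrak b)$.*

*Proof.* Put $\mathcal A=\mathcal A_n(\mathfrak b)$, and let $\mathfrak a'$ be the ideal it generates. This ideal is spanned by elements with at most $n$ terms, and $\mathfrak a'\mathfrak b=0$. Put $\mathcal B=\mathcal A_n(\mathfrak a')$. By Lemma 3.1,
$$\mathfrak a\subseteq K\Gamma\mathcal A,\qquad\mathfrak b\subseteq K\Gamma\mathcal B,\qquad\mathcal A\mathcal B=0,$$
and the conjugation-invariant set $D=D_n(\mathfrak b)\cup D_n(\mathfrak a')$ has at most $2n^{2n}$ elements.

Let $\Lambda$ be the group with generators $[u]$, for $u\in D$, and relations
$$[u][v]=[u'][v']\quad\text{whenever }uv=u'v'\text{ in }\Gamma.$$
Let $q:\Lambda\to\Gamma$ send $[u]$ to $u$. The relations imply $[u][v][u]^{-1}=[uvu^{-1}]$, so Lemma 3.2 applies. For fixed $n$, only finitely many presentations occur up to renaming generators. The torsion subgroup $T$ therefore has order at most some $d(n)$.

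For $a\in\mathcal A\cup\mathcal B$, put $\tilde a=\sum_ua(u)[u]$. The relations give $\tilde a\tilde b=0$ for $a\in\mathcal A$ and $b\in\mathcal B$. Conjugation by $\Lambda$ permutes the lifts of the elements of $\mathcal A$. So the ideals $\tilde{\mathfrak a}$ and $\tilde{\mathfrak b}$ generated by the lifts of $\mathcal A$ and $\mathcal B$ have product zero.

Let $N=q(T)$, and let $\Omega$ consist of the irreducible representations of $N$ that vanish on $q(\pi(\tilde{\mathfrak a}))$. By Lemma 3.2(b), all the others vanish on $q(\pi(\tilde{\mathfrak b}))$. Applying $q$ to the inclusions in that lemma gives $\mathcal A\subseteq K\Gamma P(\Omega)$ and $\mathcal B\subseteq K\Gamma P(\Omega^c)$.

The construction involves no choices, so it commutes with isomorphisms of triples. Inner automorphisms preserve the triple, so $N$ is normal. ∎

## 4. Proof of Theorem B

Let $N$ be a bounded normal bundle and let $\Omega\subseteq\widehat N$ be invariant. Write $\Omega_x$ for its fibre over $x$, and put $\mathfrak p_x=K\Gamma_xP(\Omega_x)$. By invariance, these are two-sided ideals, and conjugation by arrows permutes them.

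Splitting $f_{yx}$ along the cosets of $N_x$ shows that (1) is equivalent to
$$\alpha f_{yx}\in\mathfrak p_x\qquad\text{for all }x\in Y\text{ and }\alpha:y\to x.$$
After conjugation, this says that $\alpha f_{zy}\beta\in\mathfrak p_x$ for all $x\in Y$, $\beta:x\to y$ and $\alpha:z\to x$. By (2), we conclude:
$$\ker\Omega\text{ is the largest ideal }I\text{ with }I_x\subseteq\mathfrak p_x\text{ for all }x\in Y.\tag{3}$$

*Necessity.* Let $d=\max_x|N_x|$. For $\Omega=\widehat N$ we have $\mathfrak p_x=K\Gamma_x\operatorname{rad}(KN_x)$, so $\mathfrak p_x^d=0$. Lemma 2.1 gives $(\ker\widehat N)^d=0$. Thus $\widehat N$ is faithful if $KG$ is semiprime.

For any invariant $\Omega$, the product of $\ker\Omega$ and $\ker(\widehat N\setminus\Omega)$ lies in their intersection, which is $\ker\widehat N$. If $KG$ is prime, this product is zero, so one of the two factors is zero.

*Sufficiency.* Suppose that $f,g\ne0$ and $f(KG)g=0$. Choose $n$ so that both have length at most $n$, and let $I,J$ be the ideals they generate. By Lemma 2.1, Proposition 3.3 applies to each triple $(\Gamma_x,I_x,J_x)$ with $x\in Y$, and it gives a pair $(N_x,\Omega_x)$.

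Conjugation by an arrow is an isomorphism of these triples. So $N$ is a bounded normal bundle, with $|N_x|\le d(n)$, and $\Omega$ is invariant. By (3),
$$f\in\ker\Omega,\qquad g\in\ker(\widehat N\setminus\Omega).$$
Thus neither set is faithful. If $KG$ is not semiprime, we can take $f=g$, and then $\widehat N$ is not faithful. ∎

## 5. Proof of Theorem A

In this section $G$ is nonsingular over $K$. An element of $KG$ is *standard over $U$, with $m$ terms*, if it has the form
$$\sum_{i=1}^mc_i1_{B_i},$$
where $m\geq1$, each $c_i\ne0$, and the $B_i$ are pairwise disjoint compact open bisections with common source $U\neq\emptyset$.

To *shrink* $U$ is to replace it by a nonempty compact open subset $W$, replacing each bisection $B$ under consideration by $BW$ and each function $f$ by $f1_W$. We use the following observation repeatedly.

**(S)** *Given finitely many compact open bisections $B_i$, every nonempty open subset of $X$ contains a nonempty compact open $W$ such that each $B_iW$ is empty or has source $W$, and any two of the $B_iW$ are equal or disjoint.*

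Indeed, the sets $s(B_i)$ are clopen, which gives the first property. If two bisections meet, shrink $W$ into the source of their open intersection. Treat each pair in turn.

Consequently, if $f$ has length at most $n$, we can arrange that $f1_W$ is zero or standard with at most $n$ terms. If $f\neq0$, we can choose $W$ inside the source of the interior of $\operatorname{supp}f$. So every nonzero ideal contains a standard element.

**Lemma 5.1.** *Let $J$ be an ideal generated by elements of bounded length, with $\operatorname{Ann}J\neq0$. Let $m$ be the least number of terms of a standard element of $\operatorname{Ann}J$. Then $\operatorname{Ann}J$ contains a standard element with $m$ terms whose support lies in a bounded open invariant subset of $\operatorname{Iso}(G)$.*

*Proof.* Choose $n\ge m$ bounding the lengths of the generators. Take a standard $h\in\operatorname{Ann}J$ over $U$ with $m$ terms, and let $B$ be one of its bisections. Then $1_{B^{-1}}h$ has length at most $m$ and is nonzero at every point of $U$. By (S) and the minimality of $m$, shrinking gives a standard element
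$$f=\sum_{i=1}^mc_i1_{B_i}\in\operatorname{Ann}J\qquad\text{with }U\subseteq\operatorname{supp}f.$$

Suppose that some $B_i$ is not contained in $\operatorname{Iso}(G)$. Since $X$ is Hausdorff, there is a nonempty compact open $W\subseteq U$ with $WB_iW=\emptyset$. Then $1_Wf1_W$ has length less than $m$ and is nonzero at every point of $W$. By (S), this contradicts minimality. So $\operatorname{supp}f\subseteq\operatorname{Iso}(G)$.

Let $\sigma$ be a nonempty proper subset of $\{1,\dots,m\}$, and put $f^\sigma=\sum_{i\in\sigma}c_i1_{B_i}$. By minimality, $f^\sigma g\ne0$ for some $g\in J$. By nonsingularity, we may shrink $U$ into the range of the interior of $\operatorname{supp}(f^\sigma g)$. For every $y\in U$ there is then an $x$ with $f^\sigma_yg_{yx}\ne0$. If $\beta:y\to x$ is an arrow, then $g_{yx}\beta\in J_y$. Hence
$$f^\sigma_y\notin\operatorname{Ann}J_y\qquad\text{for all }y\in U.$$
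This property survives further shrinking, so we can arrange it for every $\sigma$.

By Lemma 2.1(c), $f_y\in\operatorname{Ann}J_y$. We have therefore shown that $f_y\in\mathcal A_n(J_y)$ for all $y\in U$. Thus the open set $\operatorname{supp}f$ lies in $\bigcup_{x\in X}D_n(J_x)$. This union is bounded and invariant by Lemmas 2.1 and 3.1. Its interior is the required set. ∎

**Lemma 5.2.** *Let $f,g$ be standard over $U$, with supports in a bounded open invariant set $C\subseteq\operatorname{Iso}(G)$. After shrinking $U$, there is a group $\Lambda$ of pairwise disjoint compact open bisections such that:*

* *$\Lambda$ satisfies the hypothesis of Lemma 3.2;*
* *$f$ and $g$ lie in the subalgebra $\operatorname{span}\{1_B:B\in\Lambda\}\cong K\Lambda$;*
* *the torsion subgroup $T$ of $\Lambda$ is a local normal subgroup of $G$.*

*Proof.* We first construct a compact open invariant set. Choose $k$ maximal such that $C$ contains pairwise disjoint compact open bisections $E_1,\dots,E_k$ with a common nonempty source inside $U$. This is possible because $C$ is bounded. Shrink $U$ to that source. By (S) and maximality, we may assume that every bisection occurring in $f$ or $g$ is one of the $E_j$.

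Put $E=\bigcup_jE_j$. Then $E$ is dense in $CU$. Otherwise some nonempty compact open bisection $B\subseteq CU$ would miss $E$, and $B,E_1s(B),\dots,E_ks(B)$ would contradict maximality.

Now let $B$ be any compact open bisection in $G|_U$. Left multiplication by $B$ is a homeomorphism from $Cs(B)$ onto $BC$, so $BE$ is open and dense in $BC$. Likewise, $EB$ is open and dense in $CB=BC$. The function
$$1_B1_E-1_E1_B=1_{BE}-1_{EB}$$
is supported in $BC\setminus(BE\cap EB)$, which has empty interior. By nonsingularity, $BE=EB$. So $E$ is invariant in $G|_U$, and this remains true after shrinking.

Let $\Lambda$ be the group of bisections generated by the $E_j$. Its members lie in $\operatorname{Iso}(G)$, so shrinking $U$ replaces $\Lambda$ by a quotient. Each $E_iE_jE_i^{-1}$ is contained in $E$. By (S), we may assume that it equals some $E_l$. Then Lemma 3.2 applies to $\Lambda$.

For $y\in U$, let $\varepsilon_y:\Lambda\to\Gamma_y$ send a bisection to its arrow at $y$. Subgroups of $\Lambda$ satisfy the ascending chain condition, so we can choose $x\in U$ with $\ker\varepsilon_x$ maximal among these kernels. This kernel is finitely generated, and $X$ is open in $G$. Hence $\ker\varepsilon_x\subseteq\ker\varepsilon_y$ for all $y$ in a compact open neighbourhood of $x$, and maximality forces equality there.

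Shrink $U$ to that neighbourhood. Every $\varepsilon_y$ is now injective, so the members of $\Lambda$ are pairwise disjoint. Finally, $\varepsilon_y(T)$ is the set of torsion elements of the group generated by $E\cap\Gamma_y$. Since $E$ is invariant in $G|_U$, so is $\bigcup T$. ∎

*Proof of Theorem A.* We have $K(G|_U)=1_U(KG)1_U$. A nonzero corner of a (semi)prime ring is (semi)prime. The centre of a unital prime ring is a domain, and that of a semiprime ring is reduced. This proves (1)⇒(2) and (4)⇒(5).

**(2)⇒(3) and (5)⇒(6).** Let $F$ be a local normal subgroup with identity $U$. Then $z=1_{\bigcup F}$ is a nonzero class function on $G|_U$, so it is central in $K(G|_U)$. It satisfies $z^2=|F|z$. If $|F|>1$, then $z(z-|F|1_U)=0$ contradicts (2). If $|F|=0$ in $K$, then $z^2=0$ contradicts (5).

If $G$ is not topologically transitive, choose nonempty compact open sets $U,V\subseteq X$ that are joined by no arrow. Then $1_U$ and $1_V$ are orthogonal central idempotents of $K(G|_{U\cup V})$, contradicting (2).

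**(3)⇒(1).** Suppose that $G$ is topologically transitive and $KG$ is not prime. There is a nonzero principal ideal $J$ with $\operatorname{Ann}J\ne0$. Lemma 5.1 gives a standard element $f\in\operatorname{Ann}J$, say over $U$. The ideal $I$ generated by $f$ satisfies $\operatorname{Ann}I\supseteq J$. So the lemma also gives a standard element $g\in\operatorname{Ann}I$, say over $V$. Both supports lie in one bounded open invariant set, namely the union of the two sets supplied by the lemma.

Choose a nonempty compact open bisection $B$ with $s(B)\subseteq V$ and $r(B)\subseteq U$. Replace $f$ by $f1_{r(B)}$ and $g$ by $1_Bg1_{B^{-1}}$. Lemma 5.2 now gives nonzero $f,g\in K\Lambda$ with $fg=0$. By Lemma 3.2(c), the local normal subgroup $T$ is nontrivial.

**(6)⇒(4).** Suppose that $KG$ is not semiprime. Some standard element $h$, say with $n$ terms, generates an ideal $H$ with $H^2=0$. Let $J$ be the ideal generated by all elements of $\operatorname{Ann}H$ of length at most $n$. Then $H\subseteq J\subseteq\operatorname{Ann}H$, so
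$$h\in\operatorname{Ann}J\subseteq\operatorname{Ann}H.$$
The element $f\in\operatorname{Ann}J$ given by Lemma 5.1 has at most $n$ terms, so it also belongs to $J$. Hence $f(KG)f=0$.

Apply Lemma 5.2 with $g=f$. The resulting algebra $K\Lambda$ is not semiprime, so $|T|=0$ in $K$ by Lemma 3.2(c). ∎

## 6. Coefficient rings, inverse semigroups and examples

### Coefficient rings

Let $R\ne0$ be a commutative unital ring. We count $0$ as a zero-divisor.

**Proposition 6.1.** *Let $G$ be any ample groupoid.*

(a) *$RG$ is prime if and only if $R$ is a domain and $KG$ is prime for its fraction field $K$.*

(b) *$RG$ is semiprime if and only if $R$ is reduced and $\mathbb F_pG$ is semiprime for every prime number $p$ that is a zero-divisor in $R$.*

*Proof.* If $ab=0$ in $R$, then $(aRG)(bRG)=0$. So $R$ must be a domain in (a) and reduced in (b). If $R$ is a domain with fraction field $K$, every element of $KG$ can be multiplied into $RG$ by a nonzero scalar. So $RG$ is (semi)prime exactly when $KG$ is. This proves (a).

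In characteristic zero, $KG$ is semiprime by Theorem B and Maschke's theorem. In characteristic $p$, we have $KG=K\otimes\mathbb F_pG$. Since $\mathbb F_p$ is perfect, we also have $\operatorname{rad}(KN_x)=K\otimes\operatorname{rad}(\mathbb F_pN_x)$. Thus $\ker\widehat N$ commutes with this extension of scalars. By Theorem B, $KG$ is semiprime exactly when $\mathbb F_pG$ is.

Suppose that the conditions in (b) hold. Then $RG$ is a subdirect product of the rings $(R/\mathfrak q)G$, where $\mathfrak q$ runs over the minimal primes of $R$. Each $\mathfrak q$ consists of zero-divisors. So all the factors are semiprime, and hence so is $RG$.

Conversely, suppose that $pc=0$ with $0\neq c\in R$, and that $0\ne f\in\mathbb F_pG$ satisfies $f(\mathbb F_pG)f=0$. Lift $f$ to $\tilde f\in\mathbb ZG$. Then $c\tilde f\ne0$ and $(c\tilde f)RG(c\tilde f)=0$. ∎

Together with Theorem B, this answers Steinberg's question over every such $R$. Together with Theorem A, it gives the following.

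**Corollary 6.2.** *Let $G$ be Hausdorff. Then $RG$ is prime if and only if $R$ is a domain, $G$ is topologically transitive, and $G$ has no nontrivial local normal subgroup. It is semiprime if and only if $R$ is reduced and no local normal subgroup has order a zero-divisor in $R$.*

### Inverse semigroups

Let $S\ne\{0\}$ be an inverse semigroup with zero, and let $K_0S$ be its contracted algebra. Ordinary semigroup algebras are included by adjoining a zero.

By [11, 12], $K_0S\cong KG$, where $G$ is the groupoid of germs of $S$ acting on the nonzero, zero-preserving characters of its idempotents. The element $t$ corresponds to $1_{B_t}$, where $B_t$ is the set of germs of $t$.

Let $Y$ be the invariant set of principal characters $\chi_e$, for nonzero idempotents $e$. Here $\chi_e(u)=1$ means $u\ge e$. The map $w\mapsto[w,\chi_{w^*w}]$ identifies $S\setminus\{0\}$ with $G|_Y$, and the isotropy groups are the maximal subgroups of $S$. The value of $\sum_t c_tt$ at $w$ is $\sum_{t\ge w}c_t$. Taking $w$ maximal with $c_w\ne0$ shows that $Y$ is $K$-dense, and in particular dense.

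**Theorem B therefore applies to every $K_0S$, entirely in terms of $S$.** A bounded normal bundle is a family of subgroups $N_e$ of the maximal subgroups, of bounded order, with $wN_{w^*w}w^*=N_{ww^*}$ for $w\neq0$. A set $\Omega$ is faithful when the equations
$$\sum_{\nu\in N_e}\ \sum_{t\ge w\nu}c_t\,\rho(\nu)=0\qquad\bigl((e,\rho)\in\Omega,\ w^*w=e\bigr)$$
have no nonzero finitely supported solution $(c_t)_{t\ne0}$.

When $G$ is Hausdorff, for instance when $S$ is $E^*$-unitary, Theorem A gives a purely combinatorial answer. A *cell with top $e$* is a set of idempotents
$$W=\{u:0\ne u\le e,\ u\not\le e_1,\dots,u\not\le e_k\},$$
where $e\neq0$, $k\ge0$ and each $e_i<e$. These cells are the traces on $Y$ of a basis of compact open neighbourhoods of $\chi_e$. So $G$ is topologically transitive exactly when, for any two cells, some $w\in S$ has $w^*w$ in the first and $ww^*$ in the second.

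Moreover, $G$ has a local normal subgroup of order $m$ exactly when there are a cell $W$ with top $e$ and a subgroup $F$ of order $m$ in the maximal subgroup at $e$ such that:

* each $u\in W$ commutes with every $a\in F$, and $a\mapsto au$ is injective on $F$;
* $w(Fu)w^*=Fv$ whenever $u=w^*w$ and $v=ww^*$ belong to $W$.

To see this, take the fibre $F$ of a local normal subgroup at some $\chi_e$. On a basic neighbourhood $U$ of $\chi_e$, its bisections are the $B_aU$ with $a\in F$. Restricting to $Y$ gives the two conditions. Conversely, the first condition and the density of $Y$ show that the $B_aU$ are pairwise disjoint and lie in $\operatorname{Iso}(G)$. Let $E$ be their union. By the second condition, $1_B1_E-1_E1_B$ vanishes on $G|_Y$ for every compact open bisection $B\subseteq G|_U$. It is zero by $K$-density, so $E$ is invariant in $G|_U$.

### Examples

**Example 6.3 (orbits and isotropy groups do not decide the question).** Let $\mathbb Z$ act freely and minimally on a Cantor set $X$. Let $A=\bigoplus_{\mathbb Z}\mathbb Z/p$ act trivially on $X$, and put
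$$G_1=(A\rtimes\mathbb Z)\ltimes X,\qquad G_2=(A\times\mathbb Z)\ltimes X,$$
where $\mathbb Z$ acts on $A$ by the shift in $G_1$. These Hausdorff groupoids have the same orbits, and all their isotropy groups equal $A$.

After shrinking, a local normal subgroup of $G_1$ has the form $F\times U$ with $F\le A$ finite. Some nonzero translate of $U$ meets $U$. So $F$ is invariant under a nonzero power of the shift, which forces $F=0$. Hence $KG_1$ is prime over every field, although in characteristic $p$ none of its isotropy group algebras is semiprime.

In contrast, $G_2$ has a local normal subgroup of order $p$. So $KG_2$ is never prime, and it is not semiprime in characteristic $p$.

**Example 6.4 (faithfulness is unavoidable).** Let a group $\Gamma$ act on a nonempty set $Q$, and hence on $Q'=Q\times\mathbb N$. Form the inverse monoid
$$S=\Gamma\sqcup\{e_{ij}:i,j\in Q'\}\sqcup\{0\},$$
where the $e_{ij}$ are matrix units, $ge_{ij}=e_{gi,j}$ and $e_{ij}g=e_{i,g^{-1}j}$. Its groupoid has a dense orbit of isolated points with trivial isotropy. So it always satisfies conditions (3) and (6) of Theorem A.

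The span $M$ of the matrix units is an ideal and a simple ring with $M^2=M$. Hence $K_0S$ is prime exactly when $\operatorname{Ann}M=0$. On the vector space with basis $Q'$, elements of $M$ have finite rank, while elements of $K\Gamma$ have rank zero or infinity. So $\operatorname{Ann}M$ is the annihilator in $K\Gamma$ of the permutation module $KQ$. Thus
$$K_0S\text{ is prime}\iff KQ\text{ is a faithful }K\Gamma\text{-module}.$$
Any general primeness criterion must therefore encode faithfulness of arbitrary permutation modules.

For example, let $\Gamma=(\mathbb Z/2)^2$, and let $Q$ be the disjoint union of its three quotients of order two. In characteristic different from two, all four characters occur in $KQ$, so $K_0S$ is prime. In characteristic two, $\sum_{g\in\Gamma}g$ spans an ideal of square zero.

## 7. Proof of Theorem C

Now $G$ is a locally compact Hausdorff étale groupoid. Let $\lambda_x$ be the regular representation on $\ell^2(s^{-1}(x))$. For $a\in C_r^*(G)$, put
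$$j(a)(\gamma)=\langle\lambda_{s(\gamma)}(a)\delta_{s(\gamma)},\delta_\gamma\rangle.$$
We use the standard facts that $j(a)$ is continuous, that $j$ takes products to convolutions, and that $j(a)|_X\ne0$ for nonzero positive $a$ (see [9]).

*Necessity.* If nonempty open sets $U,V\subseteq X$ are joined by no arrow, then $C_c(U)\,C_r^*(G)\,C_c(V)=0$. So primeness implies topological transitivity.

Suppose that a bounded open invariant set $C$ is not contained in $X$. Since $X$ is closed, we may replace $C$ by $C\setminus X$. Choose $x$ with $k=|C_x|$ maximal. As $G$ is Hausdorff, $C$ contains pairwise disjoint open bisections $E_1,\dots,E_k$ with a common source $U\ni x$. By maximality, their union is $CU$.

Convolution by each $1_{E_i}$ defines a unitary multiplier of the hereditary subalgebra $C_r^*(G|_U)$. The sum $z$ of these multipliers is central, because $CU$ is invariant in $G|_U$. It is not scalar, since for $0\neq h\in C_c(U)$ the function $zh$ is nonzero and supported outside $X$. Primeness passes to nonzero hereditary subalgebras, and the multiplier algebra of a prime C\*-algebra has trivial centre. So $C_r^*(G)$ is not prime.

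*Sufficiency.* Suppose that $G$ is topologically transitive and that $IJ=0$ for nonzero closed ideals $I,J$. We construct a bounded open invariant set not contained in $X$.

Let $(e_i)$ be an increasing approximate unit of positive contractions for $I$. Then $\lambda_x(e_i)$ converges strongly to a projection $P_x$ that commutes with $\lambda_x(C_r^*(G))$. Define
$$\varphi(\gamma)=\langle P_{s(\gamma)}\delta_{s(\gamma)},\delta_\gamma\rangle=\lim_ij(e_i)(\gamma).$$

For $h\in C_c(G)$ supported in a bisection, $\lambda_x(he_i-e_ih)\to0$ strongly. So $h*\varphi=\varphi*h$. Taking $h\in C_c(X)$ shows that $\varphi$ vanishes outside $\operatorname{Iso}(G)$. Taking $h(\alpha)=1$ and evaluating at $\alpha\gamma$, for $\gamma\in\Gamma_{s(\alpha)}$, gives $\varphi(\gamma)=\varphi(\alpha\gamma\alpha^{-1})$. Thus $\varphi$ is a class function, and
$$\sum_{\gamma\in\Gamma_x}|\varphi(\gamma)|^2=\|P_x\delta_x\|^2=\varphi(x)\le1.\tag{4}$$
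The function $\varphi|_X=\sup_ij(e_i)|_X$ is nonzero and lower semicontinuous.

Construct $\psi$ from $J$ in the same way. The projections associated with $I$ and $J$ are orthogonal, so $\varphi+\psi\le1$ on $X$. The subsets $\{\varphi>0\}$ and $\{\psi>0\}$ of $X$ are nonempty, open and invariant. By topological transitivity, they meet in a nonempty open set $O$. On $O$ we have $0<\varphi<1$.

By the Baire category theorem, some $x\in O$ avoids the boundaries of all the open sets $\{y\in X:\varphi(y)>t\}$ with $t\in\mathbb Q$. Then $\varphi|_X$ is continuous at $x$. Since $\varphi(x)^2<\varphi(x)$, equation (4) gives $\gamma\in\Gamma_x\setminus\{x\}$ with $\varphi(\gamma)\ne0$. Put $\epsilon=|\varphi(\gamma)|/3$.

Choose $e=e_i$ with $\varphi(x)-j(e)(x)<\epsilon^2$. By continuity at $x$, the same inequality holds on a neighbourhood $V$ of $x$. For any arrow $\eta$ with source $y\in V$, the inequality $0\le P_y-\lambda_y(e)\le1$ gives
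$$|\varphi(\eta)-j(e)(\eta)|^2\le\|(P_y-\lambda_y(e))\delta_y\|^2\le\varphi(y)-j(e)(y)<\epsilon^2.$$
In particular, $|j(e)(\gamma)|>2\epsilon$. Since $j(e)$ is continuous, it follows that $|\varphi|>\epsilon$ on a neighbourhood of $\gamma$.

The set $\{|\varphi|>\epsilon\}\subseteq\operatorname{Iso}(G)$ is invariant, and by (4) its fibres have at most $\epsilon^{-2}$ elements. Its interior is therefore a bounded open invariant set containing the non-unit $\gamma$. ∎
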